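\documentclass[12pt,a4paper]{amsart}

\title{Element Centralizers in Arbitrary Coxeter Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Size}[1]{\left|#1\right|}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $V$ be the smallest parabolic subgroup containing an element $w$
of a Coxeter group $W$. The centralizer $C_W(w)$ is an extension of
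$C_V(w)$ by $N_W(V)/V$, and for finite $W$ Konvalinka, Pfeiffer and
R\"over have decided when this extension splits. We decide it for all
Coxeter groups and all conjugacy classes, twisted or not. When there
is no complement, we determine the least possible order of the
intersection of $V$ with a supplement. The proofs need no computer.
As an application, we show that recognizing the split case from the
Coxeter graph is PSPACE-hard.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(W,S)$ be a Coxeter system, where neither $W$ nor $S$ need be
finite. By the work of Howlett~\cite{Howlett} and of Brink and
Howlett~\cite{BH}, the normalizer of a standard parabolic subgroup
$W_J$ is a semidirect product $W_J\rtimes N_J$. Here $N_J$ is the
stabilizer of the set of simple roots of $W_J$, and a presentation of
$N_J$ can be computed from the Coxeter graph. Every $w\in W$ lies in a
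smallest parabolic subgroup $V$, which is normalized by $C_W(w)$. For
finite $W$, Konvalinka, Pfeiffer and R\"over~\cite{KPR} proved that
$C_W(w)/C_V(w)\cong N_W(V)/V$, and that $C_W(w)$ splits over $C_V(w)$
precisely when the class of $w$ is not \emph{non-compliant}. Their
proof treats the irreducible groups one at a time, the exceptional
ones by computer.

Their definition makes sense in any Coxeter group. A class is
non-compliant if it contains an element of a standard parabolic
subgroup with an irreducible factor of type $D_n$, $n$ odd, whose
projection to that factor has exactly one positive cycle, at least one
negative cycle, and no negative cycle of odd length.

For infinite $W$, it is known that the centralizer of an involution is
the normalizer of $V$; see~\cite{Nuida}. Marquis~\cite{Marquis} has
described $C_V(w)$ when $V$ is infinite and irreducible. The
isomorphism $C_W(w)/C_V(w)\cong N_W(V)/V$ amounts to the statement
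that cuspidal classes never fuse. This is due to Geck and
Pfeiffer~\cite[Theorem 3.2.11]{GP} for finite groups (see~\cite{CH}
for twisted classes), and for elements of finite order in general it
follows from~\cite[\S1.4]{Marquis}, where an independent
generalization by He is also reported. So part~(i) of the two theorems
below is essentially known, although we obtain it again on the way.
The splitting problem does not seem to have been treated for infinite
groups or for twisted classes.

We solve this problem, and we also measure how far the extension is
from splitting. A \emph{supplement} is a subgroup $M\le C_W(w)$ with
$C_V(w)M=C_W(w)$, and the \emph{defect} of $w$ is
\[
  d(w)=\min\{\Size{M\cap V} : M \text{ a supplement}\}.
\]
Thus $C_W(w)$ splits over $C_V(w)$ if and only if $d(w)=1$.

\begin{Theorem}\label{thm:1}
Let $W$ be any Coxeter group and let $w\in W$. Assume, after
conjugating, that the smallest parabolic subgroup containing $w$ is
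$V=W_J$.
\begin{enumerate}
\item $C_W(w)/C_V(w)\cong N_W(V)/V$.
\item $C_W(w)$ splits over $C_V(w)$ if and only if the class of $w$ is
  not non-compliant.
\item Each component $K$ of $J$ of type $D_k$, with $k\ge4$ even, is
  stabilized by $N_J$, which induces on it a group $\Sym_{e_K+1}$ of
  graph automorphisms, $e_K\in\{0,1,2\}$. Let $q_K$ be the largest
  power of $2$ dividing all cycle lengths of the projection of $w$ to
  $W_K$. Then
  \[
    d(w)=\prod_K q_K^{\,e_K},
  \]
  and this value is attained by a supplement which is a central
  extension of $N_J$.
\end{enumerate}
\end{Theorem}

The formula in (iii) appears to be new even for finite groups. We
deduce Theorem~\ref{thm:1} from a result on twisted classes. Let
$\delta$ be an automorphism of $(W,S)$ of finite order, and let $w$
lie in the coset $W\delta$ of $W\rtimes\Span{\delta}$. After
conjugating by an element of $W$, we may assume that $w$ is
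\emph{cuspidal} in $W_J\delta$ for a finite $\delta$-stable set
$J\subseteq S$. This means that $w\in W_J\delta$, and that no
$W_J$-conjugate of $w$ lies in $W_I\delta$ for a $\delta$-stable
$I\subsetneq J$. Put
\[
  V=W_J,\qquad N=\{x\in N_J:\delta(x)=x\},
\]
and define supplements and $d(w)$ as before.

Let $O$ be a $\delta$-orbit of components of $J$, let $r=\Size{O}$ and
$K\in O$, and let $c_K$ be the restriction of $w^r$ to the span of the
roots of $W_K$. We attach a number $d_O$ to $O$ as follows; the
assertions made in (D) are proved in Section~\ref{sec:centralizers}.
\begin{itemize}
\item[(A)] Suppose that $K$ has type $A_{m-1}$, that $\delta^r$ fixes
  $K$ pointwise, and that some involution in $N$ maps $K$ to another
  member of $O$. Then $d_O$ is the largest power of $2$ dividing $m$.
\item[(D)] Suppose that $K$ has type $D_k$ with $k\ge4$ even. Then $N$
  stabilizes $K$ and induces a group $\Sym_{e+1}$ on it. If $e>0$, the
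  characteristic polynomial of $c_K$ has the form
  $\prod_i(X^{\lambda_i}+1)$, and $d_O=q^e$, where $q$ is the largest
  power of $2$ dividing all $\lambda_i$.
\end{itemize}
In all other cases $d_O=1$.

\begin{Theorem}\label{thm:2}
Let $W$ be any Coxeter group and let $w$ be cuspidal in $W_J\delta$.
\begin{enumerate}
\item $C_W(w)/C_V(w)\cong N\cong N_W(Vw)/V$.
\item $d(w)=\prod_O d_O$. This value is attained by a supplement $M$
  for which $M\cap V$ is a direct product of cyclic groups of orders
  $d_O$.
\item $C_W(w)$ splits over $C_V(w)$ if and only if every involution in
  $N$ is the image of an involution in $C_W(w)$.
\end{enumerate}
\end{Theorem}

Rather than go through the possibilities for $W$, we go through those
for the components of $J$. Section~\ref{sec:prelim} recalls how $N$ is
built from elementary moves, and Section~\ref{sec:centralizers}
determines what a move can do to a component. In
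Section~\ref{sec:complements} we construct a supplement and show that
it is optimal. Section~\ref{sec:applications} lists the defects in
the exceptional groups and proves the hardness result.

\section{Preliminaries.}
\label{sec:prelim}

The group $W\rtimes\Span{\delta}$ acts from the left on the reflection
representation $U$, with $\delta$ permuting the simple roots
$\alpha_s$. For $I\subseteq S$, let $\Pi_I=\{\alpha_s:s\in I\}$ and
let $U_I$ be the span of $\Pi_I$. We regard $I$ as a subgraph of the
Coxeter graph. If $W_I$ is finite, then $I$ is called \emph{spherical}
and $w_I$ denotes the longest element of $W_I$. We write $x\cdot y$
for a product with $\ell(xy)=\ell(x)+\ell(y)$, and put
$\DD(x)=\{s\in S:x\alpha_s<0\}$. Then $\DD(y)\subseteq\DD(x\cdot y)$.
If $L\subseteq\DD(x)$, then $L$ is spherical and $x=y\cdot w_L$ for
some $y$. If $L\cap\DD(x)=\emptyset$, then $xu=x\cdot u$ for all
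$u\in W_L$.

We use two further standard results. In our applications they involve
only finitely many simple reflections, so the size of $S$ plays no
role.

\begin{Theorem}[{\cite[Lemma 2.25]{AB}}]\label{thm:kilmoyer}
If $x$ is the shortest element of $W_JxW_I$, then
$W_J\cap xW_Ix^{-1}=W_{J\cap xIx^{-1}}$.
\end{Theorem}

\begin{Theorem}[{\cite[Proposition 5.5]{Deodhar}}]\label{thm:deodhar}
If $x\Pi_J\subseteq\Pi_S$, then $x=\nu_n\dotsm\nu_1$ with factors of
the following form. If $\nu_{i-1}\dotsm\nu_1\Pi_J=\Pi_I$, then
$\nu_i=w_Lw_{L\setminus\{s\}}$ for some $s\notin I$ whose component
$L$ in $I\cup\{s\}$ is spherical.
\end{Theorem}

For a connected spherical set $L$, let $\sigma_L$ be the graph
automorphism $s\mapsto w_Lsw_L$. It acts on $U_L$ as $-w_L$. It is
nontrivial exactly in the types
\begin{equation}\label{eq:types}
  A_n\ (n\ge2),\qquad D_n\ (n\text{ odd}),\qquad E_6,\qquad
  I_2(n)\ (n\text{ odd}),
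\end{equation}
and in these types it is the only nontrivial automorphism of $L$.

\subsection{Moves.}

Let $I,I'$ be $\delta$-stable spherical sets. An \emph{arrow}
$x\colon I\to I'$ is an element $x\in W$ with $\delta(x)=x$ and
$x\Pi_I=\Pi_{I'}$. We write $x(K)=xKx^{-1}$ for $K\subseteq I$. The
set $\DD(x)$ is $\delta$-stable and disjoint from $I$. The next lemma
is a twisted form of the argument behind Theorem~\ref{thm:deodhar};
compare~\cite{BH,Marquis}.

\begin{Lemma}\label{la:arrow}
Let $x\colon I\to I'$ be an arrow and let $T\subseteq\DD(x)$ be
$\delta$-stable. Then $L=I\cup T$ is spherical, $w_Lw_I$ is an arrow
starting at $I$, and $x=y\cdot(w_Lw_I)$ for an arrow $y$.
\end{Lemma}

\begin{proof}
For $s\in T$ we have $xw_I\alpha_s\in x\alpha_s+U_{I'}$, and
$x\alpha_s$ is a negative root outside $U_{I'}$. Hence
$L\subseteq\DD(xw_I)$. So $L$ is spherical and
$x\cdot w_I=y\cdot w_L$, which gives $x=y\cdot(w_Lw_I)$. Finally,
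$w_Lw_I$ is fixed by $\delta$ and maps $\Pi_I$ to $\Pi_{w_LIw_L}$.
\end{proof}

If $o$ is a $\delta$-orbit in $S\setminus I$ such that $L=I\cup o$ is
spherical, we call the arrow $\nu(I,o)=w_Lw_I$ a \emph{move} at $I$.
We have $\DD(\nu(I,o))=o$, and the inverse of a move is a move with
the same set $L$. By Lemma~\ref{la:arrow} and induction, every arrow
is a reduced product of moves.

\subsection{Type \texorpdfstring{$D$}{D}.}
\label{sec:intro-d}

Let $K$ have type $D_k$, $k\ge4$, and let $\gamma$ be a
\emph{transposition} of $K$, that is, an automorphism which exchanges
two nodes and fixes the rest. Then $W_K\Span{\gamma}$ acts on $U_K$ as
the group $W(B_k)$ of signed permutations, and $W_K$ consists of the
elements with an even number of negative cycles. A negative cycle of
an element centralizes that element and lies outside $W_K$. So two
elements of $W_K$ of the same cycle type, with a negative cycle, are
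conjugate in $W_K$.

An element $c\in W(B_k)$ without nonzero fixed vectors has only
negative cycles. If $\lambda=(\lambda_i)$ is the partition formed by
their lengths, the characteristic polynomial of $c$ is
$\prod_i(X^{\lambda_i}+1)$, and this polynomial determines $\lambda$.
If $\lambda$ has $a_l$ parts equal to $l$, then
\begin{equation}\label{eq:wreath}
  C_{W(B_k)}(c)=\prod_l C_{2l}\wr\Sym_{a_l}.
\end{equation}
The cyclic factors are generated by the cycles of $c$, and the groups
$\Sym_{a_l}$ lie in $W_K$.

\section{Centralizers.}
\label{sec:centralizers}

From now on $w$ is cuspidal in $W_J\delta$. The first result is proved
by the double coset argument used for finite groups in~\cite{KPR}.

\begin{Proposition}\label{pro:closure}
If $w\in gW_I\delta g^{-1}$, with $g\in W$ and $I$ $\delta$-stable,
then $W_J\delta\subseteq gW_I\delta g^{-1}$. Moreover,
$C_W(w)\le N_W(W_J\delta)=W_J\rtimes N$.
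\end{Proposition}

\begin{proof}
Write $g=uxv$ with $u\in W_J$, $v\in W_I$ and $x$ shortest in
$W_JgW_I$. Then $u^{-1}wu=a\delta=xb\delta x^{-1}$ for some $a\in W_J$
and $b\in W_I$, so that $a\,\delta(x)=xb$. Thus $\delta(x)$ lies in
the double coset of $x$ and has the same length, whence
$\delta(x)=x$. By Theorem~\ref{thm:kilmoyer},
$a\in W_{J\cap xIx^{-1}}$. As $w$ is cuspidal, $J\subseteq xIx^{-1}$,
which proves the first claim. If $I=J$, then $x\in N$, because $J$ is
finite and $x$ is shortest in its double coset. This applies to every
$g$ that centralizes $w$ or normalizes $W_J\delta$.
\end{proof}

So $V$ depends only on $w$, and there is a homomorphism $C_W(w)\to N$
with kernel $C_V(w)$. We call the preimages of $x\in N$ its
\emph{lifts}.

\begin{Lemma}\label{la:reduce}
It suffices to prove Theorem~\ref{thm:2} for spherical $J$.
\end{Lemma}

\begin{proof}
Let $J_\infty$ be the union of the non-spherical components of $J$,
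and $J'=J\setminus J_\infty$. Let $S'$ be the set of nodes that
neither lie in $J_\infty$ nor are joined to it. For $x\in N$, all
factors $\nu_i$ in Theorem~\ref{thm:deodhar} lie in $W_{S'}$, by
induction on $i$. Hence $N\le W_{S'}$. Writing $w=aa'\delta$ with
$a\in W_{J_\infty}$ and $a'\in W_{J'}$, we obtain
\[
  C_W(w)=C_{W_{J_\infty}}(a\delta)\times C_{W_{S'}}(a'\delta).
\]
The first factor lies in $C_V(w)$. Passing from $(W,w)$ to
$(W_{S'},a'\delta)$ changes neither $N$ nor $\prod_Od_O$, and a
supplement for $a'\delta$ is a supplement for $w$. Conversely, a
supplement $M$ for $w$ projects to one for $a'\delta$, whose
intersection with $W_{J'}$ is the image of $M\cap V$. In the same way,
an involution in $N$ lifts to an involution in one centralizer if and
only if it does in the other.
\end{proof}

Until the end of Section~\ref{sec:complements} we therefore assume
that $J$ is spherical, unless stated otherwise. A \emph{block} of a
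$\delta$-stable spherical set $I$ is a $\delta$-orbit $O$ of
components of $I$. When a block $O$ is under discussion, $r$ is its
size and $K$ is one of its members. The block is \emph{mobile} if $K$
has type $A$ and $\delta^r$ fixes $K$ pointwise, and \emph{rigid}
otherwise. Arrows commute with $\delta$, so they map blocks to blocks
of the same kind and size.

\begin{Lemma}\label{la:lift}
Let $O$ be a block of $J$.
\begin{enumerate}
\item The map $c_K=w^r|_{U_K}$ fixes no nonzero vector.
\item Let $x\in N$, and choose a member $K$ of each block. By
  restriction, the lifts of $x$ correspond bijectively to the families
  of maps $f_K\colon U_K\to U_{x(K)}$ with
  $f_K\in W_{x(K)}\,x|_{U_K}$ and $f_Kc_K=c_{x(K)}f_K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $c_K$ fixes $v_0\neq0$, then $w=a\delta$ fixes
$v=\sum_{j<r}w^jv_0\ne0$. After conjugating in $W_J$, we may assume
that $v$ lies in the closed fundamental chamber of $W_J$ in $U_J$. So
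does $\delta v$, and $a\delta v=v$ forces $\delta v=v=av$. Hence
$a\in W_I$ for the proper $\delta$-stable subset
$I=\{s\in J:sv=v\}$, a contradiction.

(ii) For $g\in W_Jx$, the commutator of $g$ and $w$ lies in $W_J$,
which acts faithfully on $U_J$. So $g$ is a lift if and only if it
commutes with $w$ on $U_J$. In that case $g$ acts on
$U_{\delta^j(K)}$ as $w^jf_Kw^{-j}$, where $f_K=g|_{U_K}$. Conversely,
given the $f_K$, these formulas define a map on $U_J$ that commutes
with $w$. It is induced by a unique element of $W_Jx$, because
$w\in W_J\delta$ and $x$ commutes with $\delta$.
\end{proof}

We say that a move $\nu$ at $I$ \emph{turns} a block $O$ of $I$ in
either of the following situations:
\begin{itemize}
\item $O$ is mobile and $\nu$ maps $K$ to another member of $O$;
\item $K$ has type $D_k$, $k\geq4$ even, and $\nu$ does not fix $K$
  pointwise.
\end{itemize}
Given $\nu=\nu(I,o)$ and $K$, let $L_0$ be the component of $I\cup o$
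containing $K$, and let $\sigma=\sigma_{L_0}$. Then $\nu$ acts on $K$
as $\sigma\sigma_K$, so $\nu(K)=\sigma(K)$. We call $L_0$
\emph{twisted} if its stabilizer in $\Span{\delta}$ acts nontrivially
on it.

\begin{Lemma}\label{la:move}
With this notation, the following hold.
\begin{enumerate}
\item If $O$ is rigid, then either $\nu(K)=K$, or $K$ has a branch
  node which is fixed by $\nu$.
\item If $\sigma_K=1$ and $K$ has neither type $A_1$ nor type $D_k$,
  then $\nu$ fixes $K$ pointwise.
\item If $\nu$ turns $O$, then $\nu$ is an involution which stabilizes
  every block of $I$ and turns no other block. If $O$ is mobile, then
  $r$ is even and $\nu(K)=\delta^{r/2}(K)$. Otherwise $\nu$ induces a
  transposition of $K$.
\item If $\nu$ turns $O$ and $L_0$ is not twisted, then $K$ has type
  $D_k$, $L_0$ has type $D_n$ with $n$ odd, and $I\cap L_0$ has type
  $D_k\times A_{n-k-1}$.
\end{enumerate}
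\end{Lemma}

\begin{proof}
If $\sigma=1$, then $\nu$ acts on $K$ as $\sigma_K$, and if $K=L_0$,
it acts trivially. In both cases the lemma is clear. So assume that
$L_0\neq K$ and that $L_0$ is listed in~\eqref{eq:types}. Then $K$ has
type $A$ or $D$, which gives (ii). A branch node of $K$ is the unique
branch node of $L_0$, so it is fixed by $\sigma$ and by $\sigma_K$. If
$K$ has type $A$ and $O$ is rigid, then $\delta^r$ stabilizes $K$ and
acts nontrivially on $L_0$. It therefore acts as $\sigma$, and
$\sigma(K)=K$. This proves (i).

Now let $\nu$ turn $O$. The components of $I\cup o$ that meet $o$ are
the $\delta$-translates of $L_0$, and $\nu$ fixes the other components
pointwise. So we only need to examine $L_0$.

Suppose $L_0$ is not twisted. Then $o\cap L_0$ is a single node, and
the components of $I\cap L_0$ lie in different blocks. Hence $O$ is
not mobile. Deleting one node from $E_6$ does not leave a component of
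type $D_4$, so $L_0$ and $I\cap L_0$ are as in (iv). Here $\sigma$
stabilizes each component of $I\cap L_0$ and induces a transposition
of $K$.

Suppose $L_0$ is twisted. Then $\sigma$ is induced by a power of
$\delta$, and $o\cap L_0$ is a $\sigma$-orbit. So $\nu$ stabilizes
every block. Since some block is turned, $I\cap L_0$ has one of the
following types.
\[
\begin{array}{c|l}
  L_0 & I\cap L_0\\ \hline
  A_n & (A_{m-1}\times A_{m-1})\times A_j,\quad j\ge0\\
  D_n & (A_1\times A_1)\times A_{n-3},\quad (D_k)\times A_{n-k-1}\\
  E_6 & (A_2\times A_2)\times A_1,\quad (A_1\times A_1)\times A_2,
        \quad (D_4)
\end{array}
\]
Only the block shown in parentheses is turned, and on a component of
type $D_k$ the map $\sigma$ is a transposition. If $O$ is mobile and
$\delta^j$ induces $\sigma$, then $\delta^j(K)\ne K=\delta^{2j}(K)$,
so $j\equiv r/2\pmod r$.

In both cases $w_{I\cup o}$ normalizes $I$ and hence commutes with
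$w_I$. Thus $\nu$ is an involution.
\end{proof}

By Lemma~\ref{la:move}(i), $N$ stabilizes every member $K$ of a rigid
block of $J$. Let $\Gamma_K$ be the group of automorphisms of $K$
induced by $N$.

\begin{Definition}\label{def:turn}
A \emph{turn} of a block $O$ of $J$ is an element $y^{-1}\nu y\in N$,
where $y\colon J\to I$ is an arrow and $\nu$ is a move at $I$ that
turns $y(O)$.
\end{Definition}

By Lemma~\ref{la:move}(iii), a turn of $O$ is an involution that
stabilizes every block. Outside $O$, it stabilizes each member of a
mobile block, and it fixes pointwise each component of type $D_k$ with
$k$ even.

\begin{Lemma}\label{la:gamma}
Let $K\in O$ have type $D_k$ with $k\geq 4$ even. Then $\Gamma_K$ is
generated by the transpositions induced by the turns of $O$. In
particular, $\Gamma_K\cong\Sym_{e+1}$ with $e\in\{0,1,2\}$.
\end{Lemma}

\begin{proof}
Write $x\in N$ as a product $\nu_n\dotsm\nu_1$ of moves. Each $\nu_i$
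either fixes $K$ pointwise or turns $O$, and in the second case it
starts and ends at the same set. Hence the product $y_i$ of those
$\nu_j$, $j<i$, that do not turn $O$ is an arrow from $J$ to the
source of $\nu_i$, and it fixes $K$ pointwise. So if $\nu_i$ turns
$O$, it acts on $K$ as the turn $y_i^{-1}\nu_iy_i$ does.
\end{proof}

In the situation of the lemma, suppose that $e>0$ and let
$\gamma\in\Gamma_K$ be a transposition. Since $\delta^r$ commutes with
$\gamma$ on $K$, it acts there as $1$ or $\gamma$. So
$c_K\in W_K\Span{\gamma}$, and by Lemma~\ref{la:lift}(i) and
Section~\ref{sec:intro-d}, $c_K$ consists of negative cycles whose
lengths $\lambda_i$ do not depend on $\gamma$. This justifies (D). We
put $e_O=e$ and let $q_O$ be the largest power of $2$ dividing all
$\lambda_i$.

For a mobile block of type $A_{m-1}$ which has a turn, we put $e_O=1$
and let $q_O$ be the largest power of $2$ dividing $m$. For all
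remaining blocks, we put $e_O=0$ and $q_O=1$.

\section{Complements.}
\label{sec:complements}

By Lemma~\ref{la:lift}(ii), lifts can be chosen block by block. We
treat the types in turn and then assemble a supplement.

\subsection{Type \texorpdfstring{$A$}{A}.}
\label{sec:a}

A mobile block can travel around a cycle of the Coxeter graph and
return shifted by a power of $\delta$. We need to lift this shift from
$\Z/r$ to $\Z$. Following paths in the graph is an idea from Brink's
work~\cite{Brink} on centralizers of reflections, and the induction
below is modelled on~\cite{BH}. For $\delta=1$ the proposition is
trivial.

\begin{Proposition}\label{pro:tau}
There are members $K_O$ of the mobile blocks $O$ of $J$, and integers
$\tau(x,O)$ for $x\in N$, with the following properties.
\begin{enumerate}
\item $\tau(xx',O)=\tau(x,x'(O))+\tau(x',O)$.
\item Define $\theta(x,O)\in\Z/r$ by
  $x(K_O)=\delta^{\theta(x,O)}(K_{x(O)})$. Then
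  $\theta(x,O)\equiv\tau(x,O)$ modulo $r$ if $e_O=0$, and modulo $r/2$
  if $e_O=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For each $s\in S$, choose a residue $p(s)$ modulo the size of the
$\delta$-orbit of $s$, so that $p(\delta(s))=p(s)+1$. To each oriented
edge $(s,t)$ of the Coxeter graph attach an integer $h(s,t)$ such that
\[
  h(t,s)=-h(s,t),\qquad h(\delta(s),\delta(t))=h(s,t),
\]
and such that $h(s,t)\equiv p(t)-p(s)\pmod r$ whenever $s$ and $t$ lie
in different orbits of the same size $r$. This is possible, since no
power of $\delta$ reverses such an edge, and we can put $h=0$ on all
other edges.

For every mobile block $O$ of any $\delta$-stable spherical set,
choose nodes $b(K)\in K$, $K\in O$, with $b(\delta(K))=\delta(b(K))$.
Let $K_O$ be the member with $p(b(K_O))=0$. Then $\theta(x,O)$ is
defined for all arrows $x$ and equals $p(b(x(K)))-p(b(K))$.

Suppose that an arrow $x$ starting at $I$ lies in $W_L$, where
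$L\supseteq I$ is $\delta$-stable and spherical. Then $K$ and $x(K)$
lie in the same component of $L$, which is a tree. Let $\tau_L(x,O)$
be the sum of $h$ along the path from $b(K)$ to $b(x(K))$ in this
tree. It does not depend on $K\in O$, it is unchanged when $L$ is
enlarged, and it satisfies (i) for composable arrows in $W_L$. In
particular, each move has a value on each mobile block of its source.

For an arbitrary arrow $x$, choose a reduced factorization into moves,
and let $\tau(x,O)$ be the sum of their values on the successive
images of $O$. We show by induction on $\ell(x)$ that this does not
depend on the factorization. Let two factorizations have rightmost
factors $\nu(I,o)$ and $\nu(I,o')$. Then $o\cup o'\subseteq\DD(x)$. By
Lemma~\ref{la:arrow}, $L=I\cup o\cup o'$ is spherical and
$x=y\cdot z$ with $z=w_Lw_I$. By the same lemma,
$z=z_1\cdot\nu(I,o)$ with $z_1\in W_L$. Applying the induction
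hypothesis to $y\cdot z_1$, we see that the first factorization has
the value $\tau(y,z(O))+\tau_L(z,O)$. By symmetry, so does the second.

It is enough to prove (i), for arrows, when $x'=\nu$ is a move. Let
$\nu^{-1}=\nu(I',o')$. Either $o'\subseteq\DD(x)$, and then
$x=(x\nu)\cdot\nu^{-1}$ by Lemma~\ref{la:arrow}, or
$o'\cap\DD(x)=\emptyset$, and then $x\nu=x\cdot\nu$. In both cases (i)
follows from the definition, since
$\tau(\nu^{-1},\nu(O))=-\tau(\nu,O)$.

Now $\theta$ also satisfies (i). So for (ii) it suffices to show that,
for a move $\nu$, the difference $\theta(\nu,O)-\tau(\nu,O)$ in $\Z/r$
is $r/2$ if $\nu$ turns $O$, and $0$ otherwise. If $L_0$ is not
twisted, its nodes lie in different orbits of size $r$. The sum
defining $\tau(\nu,O)$ then telescopes to $\theta(\nu,O)$ modulo $r$,
and $O$ is not turned. If $L_0$ is twisted, then $\sigma$ is induced
by a power $\delta^j$, possibly the identity. If $\nu(K)=K$, both
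terms vanish. Otherwise $\nu$ turns $O$ and $\theta(\nu,O)=r/2$. In
that case $\delta^j$ reverses the path from $b(K)$ to
$b(\nu(K))=\sigma(b(K))$, so $\tau(\nu,O)=0$.
\end{proof}

If an involution $x\in N$ maps $K$ to another member of $O$, then
$\tau(x,O)=0$ by (i), while $\theta(x,O)\ne0$. So $e_O=1$ by (ii).
Conversely, a turn of $O$ is such an involution. Hence (A) applies
exactly to the mobile blocks with a turn, and
\[
  d_O=q_O^{\,e_O}\quad\text{for every block $O$ of $J$.}
\]

Let $O$ be mobile of type $A_{m-1}$. By Lemma~\ref{la:lift}(i),
$c_K\in W_K\cong\Sym_m$ is an $m$-cycle, so $w$ has order $rm$ on the
sum of the spaces $U_K$, $K\in O$. For each $m$, fix a root system of
type $A_{m-1}$ and an $m$-cycle $c$. Choose an isomorphism $\phi_O$
from it to the root system of $W_{K_O}$ that carries $c$ to
$c_{K_O}$. The automorphism group of this root system is
$\Sym_m\times\{\pm1\}$ if $m\ge3$ and $\Sym_2$ if $m=2$, and the
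centralizer of $c$ in $\Sym_m$ is $\Span{c}$. Therefore the maps
$f_{K_O}$ allowed in Lemma~\ref{la:lift}(ii) are exactly the $m$ maps
\begin{equation}\label{eq:kappa}
  \eta\,w^{\kappa}\phi_{x(O)}\phi_O^{-1},\qquad
  \kappa\in\Z/rm,\quad \kappa\equiv\theta(x,O)\pmod r .
\end{equation}
Here $\eta=\pm1$ is determined by $x$ and $O$, and $\eta=1$ if $m=2$.
(This use of $-1$ corresponds to the construction for type $B$
in~\cite{KPR}.) For $g\in C_W(w)$, let $\kappa(g,O)$ be the exponent
in~\eqref{eq:kappa} that describes $g$ on $U_{K_O}$. As $g$ commutes
with $w$, we have
\begin{equation}\label{eq:cocycle}
  \kappa(gg',O)=\kappa(g,g'(O))+\kappa(g',O),
\end{equation}
where $g'$ acts on blocks through its image in $N$.

Put $\mu_O=rm$ if $e_O=0$, and $\mu_O=rm/(2q_O)$ if $e_O=1$. Conjugates
of turns are turns, so $\mu_{x(O)}=\mu_O$ for $x\in N$.

\begin{Lemma}\label{la:count}
For each $x\in N$, exactly $d_O$ of the exponents
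in~\eqref{eq:kappa} satisfy $\kappa\equiv\tau(x,O)\pmod{\mu_O}$.
\end{Lemma}

\begin{proof}
For $e_O=0$ this is immediate from Proposition~\ref{pro:tau}(ii). For
$e_O=1$, write $\kappa=\tau(x,O)+j\mu_O$ with $j\in\Z/2q_O$. Since
$\mu_O$ is an odd multiple of $r/2$, the same proposition shows that
$\kappa\equiv\theta(x,O)\pmod r$ holds for exactly one parity of $j$.
\end{proof}

\subsection{Type \texorpdfstring{$D$}{D}.}
\label{sec:d}

For a member $K$ of a rigid block of $J$, let $G_K$ be the centralizer
of $c_K$ in $W_K\Gamma_K\le\GL(U_K)$. The maps $f_K$ allowed in
Lemma~\ref{la:lift}(ii) are the elements of $G_K$ that induce the same
element of $\Gamma_K$ as $x$.

\begin{Proposition}\label{pro:d}
Let $K\in O$ have type $D_k$ with $k\geq4$ even.
\begin{enumerate}
\item There is a subgroup $H_K\le G_K$ that maps onto $\Gamma_K$, such
  that $H_K\cap W_K$ is cyclic of order $d_O$ and central in $H_K$.
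\item If $d_O>1$, there is a homomorphism
  $\chi_O\colon G_K\to\Z/2q_O$ which is odd exactly on the preimages
  of transpositions.
\item Let $d_O>1$ and $e_O=2$, and put $P=G_K\cap W_K$ and
  $Z=\Span{c_K}$. Then $q_O=2$, the group $Z$ is central in $G_K$ and
  has order $4$, and $\chi_O(c_K)=2$. The quotient $P/Z$ is a Klein
  four-group, whose involutions are permuted cyclically by the
  preimages of $3$-cycles.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $e_O=0$, take $H_K=1$. If $e_O=1$, then $G_K$ is the
group~\eqref{eq:wreath}. Since $2q_O$ divides every $2\lambda_i$, we
can define $\chi_O$ by sending each cycle of $c_K$ to $1$ and each
$\Sym_{a_l}$ to $0$. Some cycle $z$ of $c_K$ has length $q_Ol$ with
$l$ odd. Then $z^l$ has order $2q_O$ and lies outside $W_K$, so
$H_K=\Span{z^l}$ will do.

Now let $e_O=2$. Then $k=4$, and $\delta^r$ is trivial on $K$ because
it commutes with $\Gamma_K=\Sym_3$. So $c_K\in W_K$, and $\lambda$ is
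$(1,1,1,1)$, $(1,3)$ or $(2,2)$. In the first case $c_K=-1$. In the
second, $c_K$ is conjugate in $W_K$ to the Coxeter element
$s_0s_1s_2s_3$, where $s_0$ is the branch node. Both $-1$ and
$s_0s_1s_2s_3$ commute with $\Gamma_K$, so a $W_K$-conjugate of
$\Gamma_K$ serves as $H_K$, and $d_O=1$.

There remains $\lambda=(2,2)$, where $q_O=2$, $d_O=4$ and
$c_K^2=-1$. Regard $U_K$ as $\C^2$, with $c_K$ acting as $i$, so that
$G_K\le\GL_2(\C)$. Let $\gamma\in\Gamma_K$ be any transposition.
By~\eqref{eq:wreath}, in a suitable basis $G_K\cap W_K\Span{\gamma}$
consists of all monomial matrices whose nonzero entries are powers of
$i$, and $P$ consists of those of determinant $\pm1$. Thus $P$ is
nonabelian of order $16$, $P/Z$ is a Klein four-group, and $G_K$ maps
onto $\Sym_3$. The preimages of transpositions have determinant
$\pm i$ and generate $G_K$. So $\det=i^{\chi_O}$ defines a
homomorphism as in (ii), and $\chi_O(c_K)=2$.

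Let $\rho\in G_K$ have order $3$. Its image in $\Sym_3$ is not
central, so $\rho$ is not scalar. Its centralizer in $\GL_2(\C)$ is
therefore abelian and does not contain $P$. An automorphism of order
$3$ of the $2$-group $P$ cannot be trivial on both $Z$ and $P/Z$.
Hence $\rho$ permutes the involutions of $P/Z$ cyclically, and
$C_P(\rho)=Z$. This proves (iii). Finally, let
$H_K=N_{G_K}(\Span{\rho})$. The Frattini argument, applied to the
normal subgroup $P\Span{\rho}$, gives $G_K=PH_K$, and
$P\cap H_K=C_P(\rho)=Z$.
\end{proof}

\subsection{The Remaining Types.}

For the other rigid blocks, $d_O=1$ and a group $H_K$ as in
Proposition~\ref{pro:d}(i) is easily found. If $\Gamma_K=1$, take
$H_K=1$. If $\Gamma_K\ne1$, then $\sigma_K\ne1$ by
Lemma~\ref{la:move}(ii). In that case $\Gamma_K=\Span{\sigma_K}$ and
$-1=w_K\sigma_K\notin W_K$, so we take $H_K=\{\pm1\}$.

\begin{Proposition}\label{pro:upper}
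The map $C_W(w)\to N$ is onto, and there is a supplement $M$ such that
$M\cap V$ is a direct product of cyclic groups of orders $d_O$. If
$\delta=1$, then $M\cap V$ is central in $M$.
\end{Proposition}

\begin{proof}
Choose a member $K$ of each rigid block. Let $M$ be the set of all
$g\in C_W(w)$ such that, with $x$ the image of $g$ in $N$,
\begin{align*}
  g|_{U_K}&\in H_K &&\text{for each of these $K$,}\\
  \kappa(g,O)&\equiv\tau(x,O)\pmod{\mu_O}
     &&\text{for each mobile block $O$.}
\end{align*}
By~\eqref{eq:cocycle} and Proposition~\ref{pro:tau}(i), $M$ is a
subgroup. For each $x\in N$ and each block $O$, the condition on $O$
has exactly $d_O$ solutions, by Lemma~\ref{la:count} or by the choice
of $H_K$. By Lemma~\ref{la:lift}(ii), these can be chosen
independently, so $M$ maps onto $N$. For $x=1$ the solutions form a
cyclic group, namely $H_K\cap W_K$ or a subgroup of $\Span{c_{K_O}}$.
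If $\delta=1$, then $d_O=1$ for mobile blocks, and the last claim
holds because $H_K\cap W_K$ is central in $H_K$.
\end{proof}

\subsection{Non-compliance.}
\label{sec:n-c}

We now show that the obstructions coming from different blocks are
independent, so that no supplement does better.

\begin{Proposition}\label{pro:lower}
If $d_O>1$, then no lift of a turn of $O$ is an involution. Every
supplement $M$ satisfies $\Size{M\cap V}\ge\prod_Od_O$.
\end{Proposition}

\begin{proof}
Only blocks with $d_O>1$ are considered in this proof; for these, $4$
divides $2q_O$. Let $C_0\le C_W(w)$ be the preimage of the subgroup of
$N$ generated by their turns. For each such block we have a
homomorphism $\chi_O\colon C_0\to\Z/2q_O$. For rigid $O$, it is
obtained from Proposition~\ref{pro:d}(ii) by restriction to $U_K$. For
mobile $O$, the group $C_0$ stabilizes $O$, and $\kappa(\,\cdot\,,O)$
is a homomorphism from $C_0$ to $(r/2)\Z/rm\Z\cong\Z/2m$, which we
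reduce modulo $2q_O$. By the remark after Definition~\ref{def:turn},
\begin{equation}\label{eq:parity}
  \begin{gathered}
  \chi_O\text{ is odd on lifts of turns of $O$, and even}\\
  \text{on $C_V(w)$ and on lifts of turns of other blocks.}
  \end{gathered}
\end{equation}
The first claim follows, since an odd element of $\Z/2q_O$ has order
at least $4$.

Let $Q=M\cap V$. For each block we define a group $Y_O$ of order $d_O$
and a homomorphism $\psi_O\colon Q\to Y_O$, with $P$ and $Z$ as in
Proposition~\ref{pro:d}(iii).
\begin{itemize}
\item[(a)] If $e_O=1$, let $Y_O=2\Z/2q_O\Z$ and $\psi_O=\chi_O$.
\item[(b)] If $e_O=2$ and $Q$ acts on $U_K$ by elements of $Z$, let
  $Y_O=Z$ and let $\psi_O$ be restriction to $U_K$.
\item[(c)] If $e_O=2$ and (b) does not apply, let $Y_O=P/Z$ and let
  $\psi_O$ be induced by restriction to $U_K$.
\end{itemize}
It suffices to show that $\psi=(\psi_O)\colon Q\to\prod_OY_O$ is onto.

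In cases (a) and (b), $Y_O$ is a cyclic $2$-group, and $\psi_O(a)$
generates it if and only if $\chi_O(a)\equiv2\pmod4$. Let $g_O\in M$
be a lift of a turn of $O$. Then $g_O^2\in Q$, and
by~\eqref{eq:parity} we have $\chi_{O'}(g_O^2)\equiv2\pmod4$ exactly
when $O'=O$. So the images of the $g_O^2$ generate the product of the
factors of types (a) and (b) modulo squares. As this product is a
finite abelian $2$-group, $Q$ maps onto it.

Now let $O$ be of type (c). By Lemma~\ref{la:gamma}, there are two
turns of $O$ whose product induces a $3$-cycle on $K$. Let $g\in M$ be
a lift of this product. For $a\in Q$ we have $[g,a]\in Q$, and
$\psi_{O'}([g,a])$ is trivial for all $O'\ne O$. Indeed, for $O'$ of
type (a), $\chi_{O'}$ is a homomorphism from $C_0$ to an abelian
group. For type (b), $Z$ is central. For type (c), $g$ acts through
$P$, and $P/Z$ is abelian. On the other hand, $\psi_O$ is nontrivial
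and $g$ permutes the involutions of $Y_O$ cyclically. So $\psi_O$ is
onto, and the elements $\psi_O([g,a])$, $a\in Q$, exhaust $Y_O$. Thus
$\psi(Q)$ contains every factor of type (c), and $\psi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{la:reduce} we may assume that $J$ is spherical. Part (i)
follows from Propositions~\ref{pro:closure} and~\ref{pro:upper}, and
part (ii) from Propositions~\ref{pro:upper} and~\ref{pro:lower}. If
the extension splits, every involution lifts to an involution. If it
does not, then some $d_O>1$, and Proposition~\ref{pro:lower} provides
an involution that does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\delta=1$ and let $J$ be arbitrary. Then $N=N_J$ and (A) never
applies. So (i) and (iii) follow from Theorem~\ref{thm:2} and
Proposition~\ref{pro:upper}. For (ii) we must show that $d(w)>1$ if
and only if the class of $w$ is non-compliant. We use the notation of
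Lemma~\ref{la:reduce}, with arrows taken in $W_{S'}$.

If $d(w)>1$, some component $K$ of type $D_k$ has $q_K>1$ and admits a
turn $y^{-1}\nu(I,o)y$. By Lemma~\ref{la:move}(iv), the set
$J_\infty\cup I\cup o$ has a component $L_0$ of type $D_n$, $n$ odd,
with $I\cap L_0$ of type $D_k\times A_{n-k-1}$. The projection of
$ywy^{-1}$ to $W_{L_0}$ consists of negative cycles of even lengths
and one positive cycle of length $n-k$. So the class is non-compliant.

Conversely, let $w\in W_T$ exhibit non-compliance on a component $L_0$
of $T$ of type $D_n$, and let $k$ be the total length of the negative
cycles. Conjugating in $W_T$, we may assume that $w$ is cuspidal in
$W_J$, where $J\subseteq T$ and $J\cap L_0=L_0\setminus\{s\}$ has type
$D_k\times A_{n-k-1}$. As $n$ is odd and $k$ is even, the move
$\nu(J',\{s\})$ turns the component $K$ of type $D_k$. Hence
$e_K\ge1$ and $q_K\ge2$, so $d(w)>1$.
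\end{proof}

\section{Applications.}
\label{sec:applications}

We first apply Theorem~\ref{thm:1} to the exceptional finite groups.
Only $E_6$, $E_7$ and $E_8$ have subgraphs of type $D_k$ with $k$
even. In Bourbaki's numbering these subgraphs are $2345$ and $234567$,
and the cycle types with $q_K>1$ are $(2,2)$ and $(2,4)$. The table
lists nodes $s$ for which $\nu(J,\{s\})$ turns $K$.
\[
\begin{array}{ccccc}
  \hline
  W & \text{class} & J & s & d(w)\\
  \hline
  E_6,\ E_7,\ E_8 & D_4(a_1) & 2345 & 1,\ 6 & 4\\
  E_7 & D_4(a_1)+A_1 & 23457 & 1 & 2\\
  E_8 & D_4(a_1)+A_1 & 23458 & 1,\ 6 & 4\\
  E_8 & D_4(a_1)+A_2 & 234578 & 1,\ 6 & 4\\
  E_8 & D_6(a_1) & 234567 & 8 & 2\\
  \hline
\end{array}
\]
The nodes $1$ and $6$ give different transpositions of $2345$. In
$E_7$, the only other move at $23457$ and the only move at $234567$
fix $J$ pointwise. In $E_8$, a move carries $23457$ to $23458$. So the
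table is complete. It recovers the seven non-compliant classes found
by computer in~\cite{KPR} and adds their defects.

The smallest example of case (A) has $W=\Sym_4$, with $\delta$ the
nontrivial graph automorphism and $w=s_1\delta$. Here
$J=\{s_1,s_3\}$, and $C_W(w)$ is the centralizer of the $4$-cycle
$s_1w_S$. It is cyclic of order $4$, while $C_V(w)$ has order $2$.

To compute $d(w)$ in general, one runs through all sets that can be
reached from $J$ by moves. Our last result indicates that there is no
efficient shortcut. It rests on the following problem, which is
PSPACE-complete by Hearn and Demaine~\cite[Theorem 23]{HD}. Tokens are
placed on an independent set $T$ of a finite graph $\mathcal{X}$, and
a step slides one token along an edge so that the tokens still occupy
an independent set. Given $v\in T$, can the token on $v$ ever be
moved?

\begin{Theorem}
Given a finite simply laced Coxeter graph and a word representing an
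element $w$ of order $4$, it is PSPACE-hard to decide whether $C_W(w)$
splits over $C_V(w)$.
\end{Theorem}

\begin{proof}
Take the disjoint union of $\mathcal{X}$ and a graph $K$ of type
$D_4$, and add a node $s$ joined to $v$ and to one end node of $K$.
Let $w=c\prod_{t\in T}t$, where $c\in W_K$ consists of two negative
$2$-cycles. Then $w$ has order $4$ and is cuspidal in $W_J$ for
$J=K\cup T$.

Consider the moves at $I=K\cup T'$, where $T'$ is independent in
$\mathcal{X}$. Let $t\in\mathcal{X}\setminus T'$ have $j$ neighbours
in $T'$. If $j=1$, then $\nu(I,\{t\})$ slides the neighbouring token
to $t$. If $j\in\{0,2,3\}$, the move stabilizes $I$. If $j\ge4$, there
is no move. None of these moves turns $K$. The move $\nu(I,\{s\})$
stabilizes $I$. Its component $L_0$ has type $D_6$ if $v\in T'$ and
type $D_5$ if $v\notin T'$, so it turns $K$ exactly when $v\notin T'$.

Hence $e_K>0$ if and only if the token on $v$ can be moved. Since
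$q_K=2$, Theorem~\ref{thm:1}(iii) shows that this happens if and only
if the centralizer does not split. As PSPACE is closed under
complements, the theorem follows.
\end{proof}

\end{document}
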